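\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\RR}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\Co}{\mathcal C^{\circ}}
\newcommand{\U}{\mathcal U}
\newcommand{\rr}{\mathsf r}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Arbitrary Finite-Dimensional Dynamics in a Nonequilibrium Stefan Problem with Heat Losses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The two-phase Stefan problem with a kinetic condition and heat losses, a standard model of solid combustion, has a compact attractor of finite dimension. Computations have long indicated that the motion on it can be chaotic, and have suggested that it involves very few degrees of freedom. We prove that the model is dynamically universal. Every diffeomorphism of a closed manifold, and every one-parameter family of them, is approximated in $C^r$ by a Poincar\'e map on an exponentially attracting invariant manifold, for a suitable bounded, real-analytic, strictly monotone kinetics. In particular the model has hyperbolic strange attractors, with any number of unstable directions, which persist under perturbation of the kinetics.
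\end{abstract}

\section{Introduction}

This paper concerns the motions that can take place on the attractor of the sharp-interface model of condensed phase combustion. Frankel, Roytburd and Sivashinsky \cite{FRS} found numerically that the model exhibits period doubling and chaotic pulsations. Period doubling had been computed earlier by van Saarloos and Weeks \cite{SW} for a closely related model of explosive crystallization. These scenarios resemble those of small systems of ordinary differential equations. Indeed, a system of three equations imitates the one-phase version of the problem remarkably well \cite{FKRT}, and the correlation dimension computed for a chaotic regime of the two-phase problem is close to $2$ \cite{FR1}.

To account for these observations, Frankel and Roytburd proved that the two-phase problem has a compact attractor \cite{FR1} of finite Hausdorff dimension \cite{FR2}. They later treated the problem without heat losses \cite{FR3}. Such theorems bound the complexity from above. In the other direction, the rigorous results known to us for this and related free-interface models concern traveling waves and their local bifurcations, notably the Hopf bifurcation; see \cite{FR0,BLZ}. We know of no proof that the model is ever chaotic, or that it has stable regimes which three equations cannot describe.

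We prove both, as consequences of a stronger statement: \textit{up to an arbitrarily small $C^r$ error, every diffeomorphism of a closed manifold is a Poincar\'e map of the problem on an attracting invariant manifold, for some strictly monotone kinetics} (Theorem \ref{main}). The same holds for families, so that every persistent bifurcation occurs as well. The kinetics is constructed for the purpose; we do not decide what happens for the Arrhenius law itself.

Realization theorems for parabolic equations go back to Fiedler and Pol\'a\v{c}ik \cite{FP} and Pol\'a\v{c}ik \cite{P}; see also \cite{DP,V}. They place many eigenvalues of a linear operator on or near the imaginary axis by adjusting coefficients, nonlocal terms or the domain. Here the equation and the domain are fixed, and the only freedom is one increasing function of one variable, so a different mechanism is needed. We do borrow three general ideas: the viewpoint of feedback control \cite{FP}, approximation by sums of functions of linear forms \cite{V}, and the use of H\'enon-like maps as universal building blocks \cite{T}.

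We orient the axis so that the interface moves to the right; this reverses the signs of $x$, $v$ and $g$ in \cite{FR2}. The temperature $u$ and the interface position $s$ satisfy
\begin{gather}
u_t=u_{xx}-\gamma u\quad(x\ne s(t)),\qquad u(x,0)=u_0(x),\quad s(0)=0,\label{he}\\
v(t):=s'(t)=g(\theta(t)),\qquad \theta(t):=u(s(t),t),\label{kc}\\
u_x(s(t)+0,t)-u_x(s(t)-0,t)=-v(t).\label{jc}
\end{gather}
Here $\gamma>0$ measures the heat loss. We call the kinetics $g$ \textit{admissible} if it is smooth and nondecreasing on $\RR$, all its derivatives are bounded, and $0<v_0\le g\le V^0$.

The construction starts from a relaxation oscillation. The interface creeps at unit speed and preheats the material ahead of it. It then ignites, runs through the preheated layer at a speed of order $N\gg1$, and slows down again. (For pulsations with jumps in the limit of high activation energy, see \cite{MW}.) The preheated layer retains a record of the lengths of all earlier runs. During a run, we hold the logarithmic slope of $g$ at the threshold of oscillatory instability, so that the interface carries a small undamped oscillation. Small bumps on the graph of $g$ excite this oscillation, with phases that depend on the record. The oscillation in turn shifts the point at which the run ends. We show that the bumps can be chosen to make the length of a run an essentially arbitrary function of the lengths of the preceding ones.

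Sections \ref{cycle} and \ref{fast} describe the two ingredients, the relaxation cycle and the fast oscillation. Section \ref{asym} justifies the limit $N\to\infty$. Sections \ref{rec} and \ref{dyn} draw the dynamical conclusions.

\section{Properties of solutions: Previous results and smooth dependence}

Let $\C$ be the space of bounded continuous functions on $\RR$ with the supremum norm, and let $\Co$ be the subspace of those vanishing at $0$. Put $G(x,t)=(4\pi t)^{-1/2}e^{-\gamma t-x^2/4t}$. We use the following facts from \cite{FR1,FR2}.

\begin{theorem}
For admissible $g$ and nonnegative $u_0\in\C$, problem \eqref{he}--\eqref{jc} has a unique global classical solution, and
\begin{equation}\label{rep}
u(x,t)=(G(\cdot,t)*u_0)(x)+\int_0^tG(x-s(t'),t-t')\,v(t')\,dt'.
\end{equation}
The semigroup $T(t)u_0=u(s(t)+\cdot\,,t)$ has a compact attractor $\mathcal A$, which attracts bounded sets.
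\end{theorem}

The Volterra estimate in the next proof gives existence and uniqueness regardless of the sign of $u_0$, so we let $T(t)$ act on all of $\C$. By \eqref{rep}, a trajectory that is bounded for $-\infty<t<\infty$ is positive, and it therefore lies in $\mathcal A$.

\begin{lemma}\label{smooth}
The map $(u_0,t)\mapsto T(t)u_0$ is smooth from $\C\times(0,\infty)$ to $\C$. For $u_0$ in a bounded set and $t$ in a compact set its derivatives are bounded, and those of order at most $r$ change little when $g$ changes little in $C^{r+1}$. The same holds if $g$ depends smoothly on a parameter.
\end{lemma}

\begin{proof}
Following \cite{An}, we make $t$ a parameter by rescaling time. Let $V(\sigma)=v(t\sigma)$ for $0\le\sigma\le1$, and let $V_{\sigma'\sigma}$ be the mean of $V$ over $[\sigma',\sigma]$. Then $V=g(\mathcal I)$, where
\[
\mathcal I(\sigma)=e^{\gamma t(1-\sigma)}\!\int G(t\sqrt\sigma\,V_{0\sigma}-x,t)\,u_0(\sqrt\sigma x)\,dx
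+\int_0^\sigma\frac{\sqrt t\,e^{-t(\gamma+V_{\sigma'\sigma}^2/4)(\sigma-\sigma')}}{\sqrt{4\pi(\sigma-\sigma')}}V(\sigma')\,d\sigma'.
\]
This is a smooth function of $(V,u_0,t)$ with values in $C[0,1]$, and its derivatives are bounded on the sets in question. Its derivative with respect to $V$ is dominated by the Volterra kernel $C(\sigma-\sigma')^{-1/2}$. Hence the linearization of $V-g(\mathcal I)$ has a uniformly bounded inverse, and the implicit function theorem and Gronwall's inequality give the assertions for $V$. The same substitution in \eqref{rep} gives them for $T(t)u_0$.
\end{proof}

Given a level $\theta_0$, let $\Sigma=\{u\in\C:u(0)=\theta_0\}$. A \textit{return map} is a map $\Pi(u)=T(t(u))u$ from a bounded open subset of $\Sigma$ to $\Sigma$, where $t(u)$ is smooth and ranges in a compact subset of $(0,\infty)$, and $\theta'(t(u))$ has a positive lower bound. By Lemma \ref{smooth}, a return map persists, with a $C^r$-small change, under a $C^{r+1}$-small change of $g$.

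The substitution $u(\lambda x,\lambda^2t)$ replaces $(g,\gamma)$ by $(\lambda g,\lambda^2\gamma)$. It is therefore enough to carry out the construction for one value of $\gamma$.

We call a family of smooth maps indexed by $N$ \textit{tame} if the maps, and their derivatives of each order, are bounded uniformly in $N$. On a bounded convex set with nonempty interior, a tame family that converges uniformly converges in every $C^r$, by interpolation along line segments. The letters $C$ and $c_0$ denote positive constants independent of $N$. A constant is \textit{absolute} if it depends on none of our choices. Throughout, $\delta$ is a fixed number that is small in comparison with the absolute constants of Section \ref{asym}.

\section{The limiting relaxation cycle}\label{cycle}

\subsection{The periodic regime}

Let $S(t)f=(G(\cdot,t)*f)(\cdot+t)$ be the semigroup generated by $\mathcal L=\partial_x^2+\partial_x-\gamma$, and put
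\[
\psi(x)=\rr_0^{-1}e^{-x/2-\rr_0|x|/2},\qquad \rr_0=\sqrt{1+4\gamma}.
\]
Then $\mathcal L\psi=-\delta_0$, where $\delta_0$ is the Dirac mass. As long as $v=1$, we have $T(t)u=\psi+S(t)(u-\psi)$. An instantaneous run of length $D$ replaces $u$ by $Ju=u(\cdot+D)+\mathbf 1_{(-D,0)}$. If such runs alternate with slow stages of duration $P$, the periodic profile just before a run is
\[
u_*=\psi+\sum_{k\ge0}Q^kS(P)W,\qquad W=J\psi-\psi,\qquad Qf=S(P)f(\cdot+D).
\]
The series converges because $\|Q\|=e^{-\gamma P}$. At time $t$ after a run the profile is $\psi+S(t)(Ju_*-\psi)$. Denote its value at $x=0$ by $\theta_*(t)$, and the profile at $t=P-1$ by $u_\flat$. Set $e_*=\mathcal L(u_*-\psi)$, $e_\flat=\mathcal L(u_\flat-\psi)$, and
\[
\theta_0=\theta_*(P-1),\quad\theta_1=\theta_*(P),\quad\theta_2=1+u_*(D),\quad\theta_3=1+u_*(D-1).
\]

\begin{lemma}\label{periodic}
One can fix $D\ge2$ and $\gamma>0$ so that for all large $P$:

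\textup{(i)} $1-\delta<\theta_0<\theta_1<1<\theta_2<\theta_3<1+\delta$, $|u_*'|\le2$, and $u_*'<0$ on $(0,D+1]$;

\textup{(ii)} $\theta_*'>0$ on $[P-2,P+1]$, and $\theta_*(t)<\theta_*(P-2)$ for $0<t<P-2$;

\textup{(iii)} $|(Q^ke_*)(0)|\le Ce^{-(\gamma+1/4)kP}e_*(0)$, with $C$ independent of $k$ and $P$.
\end{lemma}

\begin{proof}
We have $\theta_*(t)=\psi(0)+\sum_{k\ge0}(S(t+kP)W)(kD)$ and
\[
(S(t)W)(x)=\frac{e^{-x/2-(\gamma+1/4)t}}{\sqrt{4\pi t}}\int e^{-(x-x')^2/4t}e^{x'/2}W(x')\,dx'.
\]
As $\gamma\to0$ and $D\to\infty$, the function $e^{x/2}W$ tends to $-e^{-x/2}\mathbf 1_{x>0}$ in $L^1\cap L^\infty$. Fix $\gamma$ and $D$ so that at $x=0$ the integral is at most $-c_0\min(1,\sqrt t)$ for all $t$, and so that $\psi(0)>1-\delta$ and $\psi(D-1)<\delta$.

The term $k=0$ is then negative and bounded away from zero on bounded time intervals. As $t\to\infty$ it tends to zero, and its derivative is asymptotic to a positive multiple of $t^{-1/2}e^{-(\gamma+1/4)t}$. For $k\ge1$ the $k$th term and its derivative are $O((t+kP)^{-1/2}e^{-(\gamma+1/4)(t+kP)})$. This proves (ii). It also proves (iii), because $(Q^ke_*)(0)$ is the sum of the derivatives at $t=P$ of the terms with index at least $k$. Finally $u_*-\psi\to0$ in $C^1$ as $P\to\infty$, which gives (i).
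\end{proof}

\subsection{Linearization: The record of earlier runs}

Let $\pi_*$ and $\pi_\flat$ be the projections of $\C$ onto $\Co$ along $e_*$ and $e_\flat$. They account for the change in the time at which a level is reached. Put
\[
R_1z=\pi_*S(1)z,\qquad R_2z=\pi_\flat S(P-1)z(\cdot+D),\qquad R=R_2R_1,\qquad b=R_2(u_*'+\delta_0).
\]
To first order, if the profile at the level $\theta_0$ is perturbed by $z$ and the next run is lengthened by $y$, the perturbation one cycle later is $Rz+by$. Since $S(1)e_\flat=e_*$, we have $R_1R_2=\pi_*Q$.

\begin{lemma}\label{record}
For large $P$ the spectral radius of $R$ on $\Co$ is at most $e^{-\gamma P}$. Let $\kappa>e^{-\gamma P}$ and $|y_k|\le C\kappa^{-k}$. If $\hat z=\sum_{k\ge1}y_kR_1R^{k-1}b$ is a constant multiple of $u_*'$ on some interval in $(0,\infty)$, then all $y_k$ vanish.
\end{lemma}

\begin{proof}
The operators $R$ and $\pi_*Q$ have the same spectral radius. Let $|\lambda|>e^{-\gamma P}$ and $f\in\Co$. The equation $(\lambda-\pi_*Q)z=f$ in $\Co$ is equivalent to
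\[
z=(\lambda-Q)^{-1}(f-\alpha e_*),\qquad z(0)=0,
\]
with an unknown scalar $\alpha$. It is uniquely solvable if $\sum_{k\ge0}\lambda^{-k}(Q^ke_*)(0)\ne0$. By Lemma \ref{periodic}(iii), the first term of this sum dominates the rest for large $P$.

The functions $\hat z$ and $(u_*-\psi)'$ are bounded and real analytic on $\RR$. The continuation of $\psi'$ from $x>0$ is an unbounded exponential. So the multiple is zero, and $\hat z\equiv0$.

Let $\hat z_1$ be the sum corresponding to the shifted sequence $(y_2,y_3,\dots)$. Then $\hat z=\pi_*Q(y_1(u_*'+\delta_0)+\hat z_1)$. Also $e_*=Q\mathcal L(u_*+\mathbf 1_{(0,D)}-\psi(\cdot-D))$, and $Q$ is injective on tempered distributions. Hence, for some $\alpha$,
\[
y_1(u_*'+\delta_0)+\hat z_1=\alpha\,\mathcal L\bigl(u_*+\mathbf 1_{(0,D)}-\psi(\cdot-D)\bigr).
\]
The coefficient of $\delta_0'$ gives $\alpha=0$. That of $\delta_0$ then gives $y_1=0$. Thus $\hat z_1=0$, and the argument repeats.
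\end{proof}

\section{Oscillations of the fast interface}\label{fast}

Put $\eps=1/N$. The \textit{stretched variables} are $x/\eps$ and $t/\eps^2$. In them the speed is $e^w:=\eps v$, and the kernel is $G^\eps$, obtained from $G$ by replacing $\gamma$ with $\gamma\eps^2$. We also use the intrinsic time $\ph$, defined by $d\ph=v^2dt$. Convolutions in $\ph$ extend over the whole past.

\subsection{Linear theory: The critical slope}

An interface with history $w$ raises its own temperature by
\[
I_\eps[w](\ph)=\int_0^\infty G^\eps(d_1,d_2)\,e^{-w(\ph-\sigma)}d\sigma,\qquad d_n=\int_0^\sigma e^{-nw(\ph-\sigma')}d\sigma'.
\]
For bounded $w$, both $d_1$ and $d_2$ are comparable to $\sigma$. Differentiation under the integral therefore gives
\begin{equation}\label{DI}
|D^nI_\eps[w](p_1,\dots,p_n)(\ph)|\le C_n\int_0^\infty\sigma^{-1/2}e^{-c_0\sigma}\prod_j\sup_{[\ph-\sigma,\ph]}|p_j|\,d\sigma,
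\end{equation}
and the same bounds for $\eps^{-2}(I_\eps-I_0)$. By scaling, $I_0$ is unchanged when a constant is added to $w$, and it equals $1$ on constants. Its derivative at a constant is convolution with
\[
k(\sigma)=G^0(\sigma,\sigma)-\tfrac12\int_\sigma^\infty G^0(t,t)\,dt.
\]
The Laplace transform of $k$ is $\hat k(\lambda)=(\rr-1)/(\rr(\rr+1))$, where $\rr=\sqrt{1+4\lambda}$. Let
\[
Z=2+\sqrt5,\qquad\omega=\tfrac12\sqrt Z.
\]
This value of $Z$ is the classical threshold for pulsations \cite{MS}.

\begin{lemma}\label{resolvent}
For functions vanishing near $-\infty$, the equation $p=Zk*p+F$ is equivalent to $p=F+\rho*F$, where
\[
\rho(\sigma)=Z\Re(\nu e^{i\omega\sigma})+\rho_1(\sigma),\qquad|\rho_1(\sigma)|\le C\sigma^{-1/2}e^{-\sigma/4},\qquad\int_0^\infty\rho_1=Z\Re\frac\nu{i\omega},
\]
and $\Re\nu=\sqrt5/2$.
\end{lemma}

\begin{proof}
We have $\hat\rho=Z(\rr-1)/(\rr^2-(Z-1)\rr+Z)$. The roots $\rr_\pm$ of the denominator satisfy $\rr_\pm^2=1\pm4i\omega$ and $\Re\rr_\pm=(Z-1)/2>0$. Expand in partial fractions and use
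\[
\frac1{\rr-\rr_\pm}=\frac{\rr_\pm}{2(\lambda\mp i\omega)}+\int_0^\infty e^{-\rr_\pm x}e^{-\rr x}dx.
\]
Since $e^{-\rr x}$ is the transform of a positive function, the inverse transform of the integral is dominated by that of $1/\rr$, which is $G^0(\sigma,\sigma)$. The poles give $\nu=\rr_+(\rr_+-1)/(\rr_+-\rr_-)$, whose real part is $(Z-2)/2$. The value of $\int\rho_1$ follows from $\hat\rho(0)=0$.
\end{proof}

\subsection{Response to local features of the kinetics}

Suppose that the temperature of the material met by the interface falls at a rate $c>0$. We first show that the slope can be raised from $0$ to $Z$ without exciting an oscillation.

\begin{lemma}\label{corner}
There is a smooth nondecreasing function $H$, with $H(\Theta)=0$ for large positive $\Theta$ and $H(\Theta)=Z\Theta$ for large negative $\Theta$, such that the solution of
\begin{equation}\label{cornereq}
\Theta=-c\ph+k*H(\Theta),\qquad\Theta=-c\ph\ \text{ near }-\infty,
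\end{equation}
has the property that $\Theta+c\ph$ converges as $\ph\to+\infty$.
\end{lemma}

\begin{proof}
Let $q_0$ be smooth and nondecreasing, equal to $0$ for $\ph\le0$ and to $Z$ for large $\ph$. Since $\int k=0$, we have $|k*q_0|<1/4$ if $q_0$ varies slowly enough. The function $E=q_0-Zk*q_0-Z$ decays exponentially at $+\infty$.

Cut $E$ off to the left of a distant point and add a small bump. This gives a smooth function $E_1$, as small as we wish in $L^1\cap L^\infty$, which vanishes wherever $q_0\ne Z$, equals $E$ for large $\ph$, and satisfies $\int e^{-i\omega\ph}E_1\,d\ph=0$. Put $q=q_0-E_1-\rho*E_1$. By Lemma \ref{resolvent}, $q-q_0$ is small and decays exponentially. Hence $q\ge0$ and $1+k*q\ge1/2$. Moreover $q=Z(1+k*q)$ for large $\ph$.

Let $q_1=-c\int_{-\infty}^\ph q$ and $\Theta=-c\ph+k*q_1$. Then $\Theta'=-c(1+k*q)\le-c/2$, and $\Theta+c\ph$ converges. Define $H$ by $H(\Theta(\ph))=q_1(\ph)$. Its derivative $q/(1+k*q)$ is nonnegative, and equals $Z$ for large negative $\Theta$. A translation of the argument of $H$, with the corresponding translation of the solution, removes the additive constant there.
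\end{proof}

Next consider a bump $B\in C_c^\infty(\RR)$ placed on the slope $Z$. We call $B$ \textit{small} if $|B'|\le Z/2$ and $|\nu B|\le c/2$. For $\alpha\in\mathbb C$, solve the Volterra equation
\begin{equation}\label{scatter}
\Theta=-c\ph+\Re(\alpha e^{i\omega\ph})+Z^{-1}\rho*B(\Theta),\qquad B(\Theta)=0\ \text{ near }-\infty.
\end{equation}
The convolution is at most $C+c\ph/2$ for large $\ph$. So $B(\Theta)$ has compact support, locally uniformly in $\alpha$. The incoming amplitude $\alpha$ is thus transformed into the outgoing amplitude
\[
K_B(\alpha)=\alpha+\nu\int e^{-i\omega\ph}B(\Theta(\ph))\,d\ph,
\]
which depends smoothly on $\alpha$ and on parameters in $B$. As $\sigma\to0$ we have $K_{\sigma B}=\mathrm{id}+\sigma\dot K_B+O(\sigma^2)$ in $C^r$ on bounded sets, where
\[
\dot K_B(\alpha)=\nu\int e^{-i\omega\ph}B\bigl(-c\ph+\Re(\alpha e^{i\omega\ph})\bigr)\,d\ph.
\]

\begin{lemma}\label{jets}
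As $B$ ranges over $C_c^\infty(\RR)$, the number $\dot K_B(0)$ takes every complex value. For each $n\ge0$ there is $B$ such that $\Re\dot K_B(ix)=x^n+O(x^{n+1})$ for real $x$.
\end{lemma}

\begin{proof}
The first assertion is clear. After integration by parts, the $j$th derivative of $\Re\dot K_B(ix)$ at $0$ is a nonzero multiple of
\[
\int B(-c\ph)\,\partial_\ph^j\bigl[\Re(\nu e^{-i\omega\ph})\sin^j\omega\ph\bigr]d\ph.
\]
The trigonometric polynomial here has degree exactly $j+1$. These functionals of $B$ are therefore linearly independent, and any finite number of them can be prescribed.
\end{proof}

\subsection{Phases: Reading the record}

The reference motion through the preheated layer, in the slow time $\tau=\eps\ph$, is defined by
\[
\frac{dx^0}{d\tau}=e^{-w^0},\quad x^0(0)=D-1,\qquad\theta^0=1+u_*(x^0),\qquad w^0=Z(\theta^0-\theta_2).
\]
Let $\tau_e$ be the time at which $x^0=D$, and let $c(\tau)=-d\theta^0/d\tau>0$. For $z\in\Co$ define $\xi_z$ and $\vt_z$ by the linearized equations
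\begin{equation}\label{linslow}
\frac{d\xi_z}{d\tau}=-Ze^{-w^0}\vt_z,\quad\xi_z(0)=0,\qquad\vt_z=u_*'(x^0)\xi_z+(R_1z)(x^0).
\end{equation}
The bounded functional
\[
\ell_\tau z=\omega\Bigl(\frac{\vt_z(\tau)}{c(\tau)}-\frac{\vt_z(\tau_e)}{c(\tau_e)}\Bigr)
\]
is the change, caused by $z$, in the phase at which the level $\theta^0(\tau)$ is passed, measured from the end of the run. For an interval $I\subset(0,\tau_e)$, let $\mathcal V(I)$ be the span of the differences $\ell_\tau-\ell_{\tau'}$ with $\tau,\tau'\in I\cap\mathbb Q\tau_e$.

\begin{proposition}\label{dense}
Let $\kappa>e^{-\gamma P}$. For every interval $I$, the sequences $(\kappa^{-k}LR^{k-1}b)_{k\ge1}$ with $L\in\mathcal V(I)$ are dense in $l^1$.
\end{proposition}

\begin{proof}
Otherwise the Hahn--Banach theorem gives a nonzero sequence $y_k=O(\kappa^{-k})$ such that $\mathcal V(I)$ annihilates $z=\sum y_kR^{k-1}b$. Then $\vt_z=\alpha c$ on $I$ for a constant $\alpha$. By \eqref{linslow}, $d\xi_z/d\tau=-\alpha\,d^2x^0/d\tau^2$ there, so $\xi_z=-\alpha\,dx^0/d\tau+\alpha'$. It follows that $(R_1z)(x^0)=-\alpha'u_*'(x^0)$ on $I$. This contradicts Lemma \ref{record}.
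\end{proof}

\section{Asymptotics of the return map}\label{asym}

A \textit{design} consists of the following data, all independent of $N$:
\begin{itemize}
\item points $0<\tau_1<\dots<\tau_n<\tau_e$ in $\mathbb Q\tau_e$;
\item bumps $B_j$, small for the rates $c(\tau_j)$, which depend smoothly on a parameter $a\in[0,1]$ and are supported in a fixed interval;
\item a smooth function $m$ with $m(\theta_3)=0$ and $m'$ compactly supported in $(\theta_2,\theta_3)$;
\item real numbers $\mu_1,\dots,\mu_n,\mu_e$.
\end{itemize}
Write $K_j$ for $K_{B_j}$ computed with $c=c(\tau_j)$. Take $H$ from Lemma \ref{corner} with $c=c(0)$. Put $\theta_e=\theta_2+\eps\mu_e$ and
\[
h(\theta)=Z(\theta_3-\theta_2)+\eps H\Bigl(\frac{\theta-\theta_3}\eps\Bigr)+\eps m(\theta)+\eps\sum_jB_j\Bigl(\frac{\theta-\theta^0(\tau_j)}\eps-\mu_j\Bigr).
\]
Define the kinetics by
\begin{equation}\label{kin}
g(\theta)=\begin{cases}1,&\theta\le\theta_1,\\ N/2,&\theta_1+\eps^3\le\theta\le\theta_e-\eps^3,\\ Ne^{h(\theta)},&\theta\ge\theta_e.\end{cases}
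\end{equation}
On the two remaining intervals, the \textit{ramps}, interpolate smoothly, monotonically and independently of $a$. For large $N$ this kinetics is admissible and $\eps g\le2$. Also $|\partial_a^jg'|\le C_jg'$, since $h'\ge Z/3$ wherever $h$ depends on $a$. We let $N\to\infty$ through values for which $\omega N\tau_e$ and all $\omega N\tau_j$ belong to $2\pi\mathbb Z$.

We follow the solution with data $u_\flat+\eps z$, where $z$ lies in a fixed ball of $\Co$. Tameness refers to the variables $(z,a)$ unless others are named, and all error terms are uniform in them. By Lemma \ref{periodic}(ii), the level $\theta_1$ is first reached at a time $1+O(\eps)$. The profile at that moment is $u_*+\eps\hat z$. Here $\hat z$ is tame, together with all its $x$-derivatives, and $\hat z=R_1z+O(\eps)$. We move the origin of space and time to this event and put
\[
U(\cdot,t)=G(\cdot,t)*(u_*+\eps\hat z).
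\]

\subsection{Estimates for the solution: Steep parts of the kinetics}

The following lemma gives bounds that do not depend on the steepness of the ramps. It is stated in stretched variables, with the origin placed at the interface at a moment when either $\theta=\theta_1$ (upper sign) or $\theta=\theta_e$ (lower sign). The \textit{target} is the level $1+\delta$ in the first case and $\theta_1$ in the second. Let $\U(x,t)$ be the temperature that would be observed if no heat were released after that moment. Put
\[
f=\U_t+v(0)(\U_x+G^\eps),\qquad\partial^{jl}=t^{j+l}\partial_t^j\partial_x^l.
\]

\begin{lemma}\label{cross}
Suppose that, uniformly for $0<t\le1$ and $0\le x\le2t$:

\textup{(a)} all $\partial^{jl}\U_x$ are tame, and those with $j+l\le1$ are bounded by an absolute constant;

\textup{(b)} $f=\pm\eps^n\tilde f$ with $n=1$ or $2$; all $\partial^{jl}\tilde f$ are tame; $\tilde f\ge c_0-C\sqrt t$; and $\partial^{jl}\tilde f=O(\sqrt t)$ for $j+l=1$.

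\noindent Then there is an absolute $t_1>0$ such that, for large $N$, $\pm\theta'>0$ on $(0,t_1]$. The first ramp is crossed in time $O(\eps)$, and afterwards $\pm\theta'\ge t^{-1/2}/16$. In particular the target is reached in time at most $C\delta^2\le t_1/2$, with $C$ absolute. Up to the target, $\log|dt/d\theta|$ is tame with values in the bounded functions of $\theta$.
\end{lemma}

\begin{proof}
Write $\theta(t)=\U(s(t),t)+\int_0^tG^\eps(s(t)-s(t-\sigma),\sigma)v(t-\sigma)\,d\sigma$ and differentiate:
\begin{gather}
\theta'(t)=f(s(t),t)+\int_0^t\mathsf k(t,t')\,v'(t')\,dt',\label{dtheta}\\
\mathsf k(t,t')=G^\eps(s(t)-s(t'),t-t')+\U_x(s(t),t)+\int_0^{t'}G^\eps_x(s(t)-s(t''),t-t'')\,v(t'')\,dt''.\notag
\end{gather}
Since $0<v\le2$, we have $\mathsf k=(4\pi(t-t'))^{-1/2}+O(1)$ with an absolute constant. Fix $t_1$ so that $\mathsf k\ge(t-t')^{-1/2}/5$ for $t\le t_1$.

As long as $\theta$ is monotone, $\pm v'\ge0$. Hence $\pm\theta'\ge c_0\eps^2/2$ on an initial interval independent of $N$, and the first ramp is crossed in time $O(\eps)$. From then on $|v-v(0)|\ge1/3$, so $\pm\theta'\ge t^{-1/2}/15-O(\eps)$. Monotonicity therefore persists, and all assertions but the last follow.

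Now use $\theta$ as the independent variable and $\lambda(\theta)=\log|dt/d\theta|$ as the unknown. Time and position are the integrals of $e^\lambda$ and $\eps ge^\lambda$, and \eqref{dtheta} becomes
\begin{equation}\label{loglaw}
\lambda=-\log\mathcal R,\qquad\mathcal R(\theta)=\pm f+\int\mathsf k\,\eps g'(\tilde\theta)\,|d\tilde\theta|,
\end{equation}
the integral being taken between $\theta(0)$ and $\theta$. We estimate the derivatives of $\mathcal R$ with respect to $\lambda\in L^\infty$.

Every such derivative of a time difference $t-t'$ has norm at most $t-t'$, and for the corresponding distance the bound is $2(t-t')$. So the first derivative of $(t-t')^{-1/2}$ is at most one half of this function, and each higher derivative is at most a constant multiple of it. By the same bounds and (a), the $O(1)$ part of $\mathsf k$ has bounded derivatives, with an absolute bound at first order. Relative to the leading part its first derivative is thus $O(\sqrt t)=O(\delta)$.

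On the first ramp, $\mathcal R\ge\pm f\ge c_0\eps^n/2$, and by (b) the first derivative of $f$ is $O(\eps^{n+1/2})$. Beyond that ramp $\mathcal R\ge1/16$, while $f$ and all its derivatives are $O(\eps)$. Consequently
\[
\|D_\lambda\log\mathcal R\|\le\tfrac12+C\delta+o(1)\le\tfrac34.
\]
The same estimates, together with $|\partial_a^jg'|\le C_jg'$, show that every derivative of $\mathcal R$ in $(\lambda,z,a)$ is $O(\mathcal R)$. For fixed $N$ the solution is smooth in $(z,a)$ by Lemma \ref{smooth}. Differentiating \eqref{loglaw} repeatedly, and absorbing the term of highest order each time, proves that $\lambda$ has uniformly bounded derivatives of every positive order.
\end{proof}

In the last assertion of the lemma, and only there, tameness refers to derivatives of positive order: $\lambda$ itself need not be bounded. Since $\int e^\lambda|d\theta|\le C\delta^2$, it follows that the stretched time and position are tame functions of $(z,a)$ at each level, and that their $\theta$-derivatives are tame in $L^1$.

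\subsection{Estimates for the solution: Ignition}

\begin{proposition}\label{ign}
The interface temperature rises from $\theta_1$ to $1+\delta$ as described in Lemma \ref{cross}. The interface then keeps the top speed $Ne^{w^0(0)}$ until $s=D-1-O(\eps)$.
\end{proposition}

\begin{proof}
Here $\U(x,t)=U(\eps x,\eps^2t)$, and
\[
f(x,t)=\eps^2\bigl(G(\cdot,\eps^2t)*(e_*+\eps\mathcal L\hat z)\bigr)(\eps x).
\]
Since $u_*'$ is bounded and $e_*(0)=\theta_*'(P)>0$, conditions (a) and (b) hold.

The speed stays at its top value while $\theta\ge\theta_3+C\eps$. Motion at this speed for a stretched time $t$ contributes at least $\operatorname{erf}(\sqrt t/2)-O(\eps^2)$ to $\theta$. Up to the stretched time $t_1$ the temperature increases. Between $t_1$ and $\sqrt N$ we have $U=\theta_1+o(1)$ at the interface, so
\[
\theta\ge1-\delta+\operatorname{erf}\sqrt{t_1/8}-o(1)>1+\delta.
\]
Later $\theta\ge1+U-O(\eps^2)$. The run takes an unstretched time $O(\eps)$, so $U=u_*+O(\sqrt\eps)$ everywhere and $U=u_*+O(\eps)$ for $x\ge1/2$. As $u_*'<0$ and $\theta_3=1+u_*(D-1)$, the claim follows.
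\end{proof}

\subsection{Estimates for the solution: The resonant stage}

Fix a large $\ph_*$, and choose the origin of $\ph$ so that $s=x^0(-\eps\ph_*)$ at $\ph=-\ph_*$. By Proposition \ref{ign}, the speed is still at its top value near this moment. Extend $w$ to all $\ph<-\ph_*$ by the constant $w^0(0)$. Then
\begin{equation}\label{exact}
\theta=\tilde U(s,t)+I_\eps[w].
\end{equation}
The correction $\tilde U-U$ is the difference between the effects of the actual ignition and of the fictitious motion that replaces it. Both lie at a stretched distance at least $N/2$ behind the interface, and the stretched time since ignition is $O(N)$. So the correction is $O(e^{-c_0N})$, with all its derivatives in $(s,t,z,a)$.

Let $\chi$ be smooth, with $\chi(\ph)=0$ for $\ph\le0$ and $\chi(\ph)=\ph$ for $\ph\ge1$. Put $\tilde w(\ph)=w^0(\eps\chi(\ph))$. With $\tau=\eps\ph$, introduce new unknowns by
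\begin{equation}\label{unknowns}
\theta=\theta^0(\tau)+\eps\vt,\qquad w=\tilde w+\eps p,\qquad s=x^0(\tau)+\eps\xi,\qquad t=\eps\zeta.
\end{equation}
For $\omega|\beta|<c(\tau_e)$, let $\Psi(\beta)$ be the unique real solution of $c(\tau_e)\Psi=\Re(\beta e^{i\omega\Psi})$. Finally put $L_*z=-(R_1z)(D)/u_*'(D)$.

\begin{proposition}\label{res}
There are a continuous complex function $\Lambda^0(\tau)$ and a real number $y^0$, both independent of the design, and a function $\vt^m(\tau)$ depending on the design only through $m$, with the following property. Put
\begin{equation}\label{phases}
\ph_j=N\tau_j+\frac{\vt_z(\tau_j)+\vt^m(\tau_j)-\mu_j}{c(\tau_j)},\qquad j=1,\dots,n,e.
\end{equation}
Let $A(\tau)$ solve
\begin{equation}\label{ampl}
\frac{dA}{d\tau}=\Bigl(\Lambda^0+\frac\nu2m'(\theta^0)\Bigr)A,\qquad A(0)=0,
\end{equation}
with the jumps $A\mapsto e^{-i\omega\ph_j}K_j(e^{i\omega\ph_j}A)$ at $\tau_1,\dots,\tau_n$. Put $\beta=e^{i\omega\ph_e}A(\tau_e)$, and suppose that $\omega|\beta|\le c(\tau_e)/2$ for all $(z,a)$. Then $\theta$ first comes down to $\theta_e$ with $d\theta/d\ph\le-c_0\eps$, at the position
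\begin{equation}\label{exit}
s=D+\eps\bigl(L_*z+\Psi(\beta)+y^0+\mu_e/u_*'(D)+o(1)\bigr).
\end{equation}
Until then $\vt,p,\xi,\zeta$ are tame in $(\ph,z,a)$. The final value of $\ph-N\tau_e$ is tame.
\end{proposition}

\begin{proof}
We continue the law $w=h(\theta)$ below $\theta_e$; this does not affect the solution before the moment in question. Fix $M$, and work on the largest interval $[-\ph_*,\ph^*]$, with $\ph^*\le N\tau_e+\sqrt N$, on which $|\vt|,|\xi|\le M$. Constants may depend on $M$ until the last step.

\textit{Step 1: the equations.} Substitution of \eqref{unknowns} in \eqref{exact} and in $w=h(\theta)$ gives
\begin{gather}
\vt=\bar\vt+k*p+\eps q,\qquad p=Z\vt+m(\theta)+\mathcal B(\ph,\vt),\label{sys1}\\
\xi'=e^{-w}-e^{-w^0},\qquad\zeta'=\eps e^{-2w}.\label{sys2}
\end{gather}
Primes on the unknowns denote $d/d\ph$. Here $\bar\vt=\Gamma_0(\tau,\xi,\zeta)+\Gamma_1(\ph)$, and
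\begin{align*}
\Gamma_0&=\eps^{-1}\bigl(\tilde U(x^0+\eps\xi,\eps\zeta)-u_*(x^0)\bigr),&\Gamma_1&=\eps^{-1}(I_\eps[\tilde w]-1),\\
q&=\eps^{-2}\bigl(I_\eps[\tilde w+\eps p]-I_\eps[\tilde w]-\eps k*p\bigr),&
\mathcal B&=\eps^{-1}\bigl(h(\theta)-Z(\theta-\theta_2)+w^0-\tilde w\bigr)-m(\theta).
\end{align*}
The function $\mathcal B$ is tame in all its arguments. It vanishes outside \textit{windows} $|\ph-N\tau_j|\le C$, $0\le j\le n$, where $\tau_0=0$. Taylor's formula gives
\begin{equation}\label{Gamma0}
\Gamma_0=u_*'(x^0)\xi+(R_1z)(x^0)+(u_*''-\gamma u_*)(x^0)\zeta+O(\eps),
\end{equation}
with all derivatives.

To expand $\Gamma_1$ and $q$ at time $\ph$, subtract the constant $\tilde w(\ph)$ from the argument of $I_0$. What is left of $\tilde w$ at time $\ph-\sigma$ is $O(\eps\sigma)$. By \eqref{DI} and Taylor's formula, $q$ is a tame function of $\ph$ and of the past of $p$, and
\begin{gather}
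\Gamma_1=\frac{dw^0}{d\tau}+O(\eps+e^{-c_0\ph}),\qquad\partial_\ph^j\Gamma_1=O(\eps^j+e^{-c_0\ph}),\label{Gamma1}\\
q=D^2I_0[0]\bigl(\Delta+\tfrac12p,\,p\bigr)+O(\eps+e^{-c_0\ph}),\qquad\Delta(\ph-\sigma)=-\sigma\frac{dw^0}{d\tau}(\tau).\label{quad}
\end{gather}
The bilinear form $D^2I_0[0]$ vanishes when either argument is constant.

By \eqref{sys1}, $p=Zk*p+F$, where $F=0$ up to and near $-\ph_*$, and for $\ph\ge-\ph_*$
\[
F=F_0+\mathcal B+\eps F_1,\qquad F_0=Z\bar\vt+m(\theta^0),\qquad F_1=Zq+\eps^{-1}(m(\theta)-m(\theta^0)).
\]
Define
\[
\mathsf A(\ph)=\nu\int_{-\ph_*}^\ph e^{-i\omega\ph'}F\,d\ph'+\frac\nu{i\omega}e^{-i\omega\ph}F_0.
\]
Lemma \ref{resolvent} yields
\begin{align}
p&=F+\rho_1*F-F_0\int_0^\infty\rho_1+Z\Re(\mathsf Ae^{i\omega\ph}),\label{sys3}\\
\mathsf A'&=\nu e^{-i\omega\ph}\bigl(\mathcal B+\eps F_1+F_0'/(i\omega)\bigr).\label{sys4}
\end{align}
By \eqref{sys2}, each of $\xi'$, $\zeta'$ and $F_0'-Z\Gamma_1'$ is $\eps$ times a tame function of $\ph$, the parameters and the unknowns.

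\textit{Step 2: tameness.} We use induction on the order. Let $\mathsf n(\ph)$ be the supremum over $[-\ph_*,\ph]$ of the derivatives of a given order of $(\vt,p,\xi,\zeta,\mathsf A)$ in $(\ph,z,a)$. It is bounded initially, by Proposition \ref{ign}.

In a window, the differentiated equations \eqref{sys1}, \eqref{sys2} and \eqref{sys4} give a Volterra inequality with kernel $C(\ph-\ph')^{-1/2}$ on an interval of bounded length. So $1+\mathsf n$ grows there by a bounded factor.

Between windows $\mathcal B=0$. Equation \eqref{sys3} and the second equation in \eqref{sys1} then express $p$ and $\vt$ through $\xi,\zeta,\mathsf A$, the values in earlier windows, and terms with a factor $\eps$. If $\ph_-$ is the end of the last window, \eqref{sys2} and \eqref{sys4} therefore give
\[
\mathsf n(\ph)\le C(1+\mathsf n(\ph_-))+C\eps\,\mathsf n(\ph)+C\eps\int_{\ph_-}^\ph\mathsf n.
\]
The interval has length $O(1/\eps)$, so Gronwall's inequality bounds $\mathsf n$ uniformly.

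\textit{Step 3: averaging between windows.} Here $\mathsf A'$ and $F_0'$ are $O(\eps+e^{-c_0\ph})$. By \eqref{sys3},
\begin{equation}\label{osc}
p=F_0+Z\Re(\mathsf Ae^{i\omega\ph}),\qquad\vt=\bar\vt+\Re(\mathsf Ae^{i\omega\ph}),
\end{equation}
up to errors $O(\eps+e^{-c_0(\ph-\ph_-)})$. Insert this in \eqref{sys2} and \eqref{sys4}. A term $\eps e^{il\omega\ph}\mathsf f$, with $l\ne0$, $\mathsf f$ bounded and $\mathsf f'=O(\eps+e^{-c_0\ph})$, has integral $O(\eps)$, by parts. All such terms may be dropped.

It follows that $\zeta$ converges to the solution of $d\zeta/d\tau=e^{-2w^0}$ with $\zeta(0)=(D-1)e^{-w^0(0)}$. Likewise $\xi$ converges to the solution of
\[
d\xi/d\tau=-e^{-w^0}(Z\bar\vt+m(\theta^0)),\qquad\xi(0)=0,
\]
where $\bar\vt$ is given by the leading terms in \eqref{Gamma0} and \eqref{Gamma1}. The windows change $\xi$ and $\zeta$ only by $O(\eps)$. Comparison with \eqref{linslow} shows that the limit of $\bar\vt$ has the form $\vt_z+\vt^m$.

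In \eqref{sys4}, only the terms of $\eps F_1+F_0'/(i\omega)$ proportional to $e^{i\omega\ph}$ survive. The part of \eqref{quad} quadratic in $p$ has only the frequencies $0$ and $\pm2\omega$, because the form annihilates the mean $F_0$. Three terms remain:
\[
\eps ZD^2I_0[0](\Delta,p),\qquad-\frac{\eps Z}{i\omega}u_*'(x^0)e^{-w^0}p,\qquad\eps m'(\theta^0)\vt.
\]
The first two contribute $\eps\Lambda^0(\tau)\mathsf A$ to $\mathsf A'$, with a coefficient determined by the reference motion alone. The third contributes $\eps\nu m'(\theta^0)\mathsf A/2$. This is the differential equation in \eqref{ampl}.

\textit{Step 4: the windows.} On any fixed interval $[-\ph_*,C]$ put $\Theta=(\theta-\theta_3)/\eps$. Then $w=w^0(0)+\eps H(\Theta)$, and \eqref{exact} gives
\[
\Theta=-c(0)\ph+\mathrm{const}+k*H(\Theta)+O(\eps),
\]
with a constant bounded independently of $M$. By Gronwall's inequality, $\Theta$ is within $O(\eps)$ of a bounded translate of the solution of \eqref{cornereq}. By Lemma \ref{corner}, $\vt$ is nearly constant over a period of $e^{i\omega\ph}$ when $\ph$ is large and fixed. So \eqref{osc} shows that $\mathsf A(\ph)\to0$ if first $N\to\infty$ and then $\ph\to\infty$. This is the initial condition in \eqref{ampl}.

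In the window $j\ge1$, let $\mathsf A_-$ be the value of $\mathsf A$ on entry. Equations \eqref{sys3} and \eqref{sys4} give
\[
\vt=\bar\vt+\Re(\mathsf A_-e^{i\omega\ph})+Z^{-1}\rho*\mathcal B+o(1),
\]
where the convolution extends over this window only. Thus $\Theta=(\theta-\theta^0(\tau_j))/\eps-\mu_j$, as a function of $\ph-\ph_j$, satisfies \eqref{scatter} up to $o(1)$, with $\alpha=e^{i\omega\ph_j}\mathsf A_-$. Gronwall's inequality and \eqref{sys4} give the stated jump.

\textit{Step 5: conclusion.} The limits found for $\vt$ and $\xi$ are bounded independently of $M$. Taking $M$ larger than this bound, we get $\ph^*=N\tau_e+\sqrt N$ for large $N$. Since $\vt$ is bounded, $\theta$ can equal $\theta_e$ only for bounded $\ph-\ph_e$. There
\[
(\theta-\theta_e)/\eps=-c(\tau_e)(\ph-\ph_e)+\Re\bigl(\beta e^{i\omega(\ph-\ph_e)}\bigr)+o(1),
\]
and by Step 2 this holds with derivatives. So the crossing is unique, transversal and tame, and occurs at $\ph=\ph_e+\Psi(\beta)+o(1)$. At $\tau_e$ we have $dx^0/d\tau=1$ and $c=-u_*'(D)$. Hence
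\[
(s-D)/\eps=\ph-N\tau_e+\xi+o(1)=\xi-(\bar\vt-\mu_e)/u_*'(D)+\Psi(\beta)+o(1).
\]
By \eqref{Gamma0} the terms containing $\xi$ cancel, and \eqref{exit} follows.
\end{proof}

\subsection{Estimates for the solution: Extinction}

\begin{proposition}\label{ext}
Under the hypothesis of Proposition \ref{res}, the temperature falls from $\theta_e$ to $\theta_1$ as described in Lemma \ref{cross}. The stretched distance covered meanwhile tends to a constant independent of $z$, $a$ and the design. The speed then equals $1$ for an unstretched time at least $\delta^2$.
\end{proposition}

\begin{proof}
If the release of heat is stopped at the moment $\ph$, then
\[
\U(x,t;\ph)=\tilde U(s(\ph)+\eps x,\eps\zeta(\ph)+\eps^2t)+\int_0^\infty G^\eps(x+d_1,t+d_2)\,e^{-w(\ph-\sigma)}d\sigma.
\]
Differentiation of \eqref{rep} with respect to the stopping moment shows that $f=e^{2w}\partial_\ph\U$. By Proposition \ref{res}, $w'/\eps$ is tame.

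For $0\le x\le2t\le2$, the integrands of $\U_x$ and of $\eps^{-1}\partial_\ph\U$, and their derivatives in $(\ph,z,a)$, are bounded by $C(t+\sigma)^{-1/2}e^{-c_0\sigma}$. An operator $\partial^{jl}$ with $j+l\ge1$ adds a factor $t/(t+\sigma)$, which makes the integral $O(\sqrt t)$. For $\partial^{jl}\U_x$ with $j+l\le1$ the constants are absolute, because $|w|\le1$ and $\tilde U$ contributes $O(\eps)$. Finally $f(0,0+)=e^{2w}d\theta/d\ph\le-c_0\eps$. So Lemma \ref{cross} applies.

Both ramps are crossed in a time $o(1)$. Between them the stretched speed is $1/2$, and $\theta(t)$ converges to
\[
\theta_2-1+\int_0^\infty G^0(t/2+\sigma,t+\sigma)\,d\sigma+\tfrac12\int_0^tG^0(\sigma/2,\sigma)\,d\sigma.
\]
This function does not involve $z$, $a$ or the design. Together with $\theta'\le-1/16$, this proves the assertion about the distance.

The temperature decreases up to the stretched time $t_1$. It remains to exclude a new ignition for $t_1\le t\le2\delta^2N^2$. While the unstretched speed is $1$, the contributions to $\theta$ are bounded as follows, with absolute constants.

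The term $U$ is at most $C\delta$, since $u_*(D)<\delta$ and $|u_*'|\le2$. The heat released during ignition contributes $o(1)$. That released during extinction, and that released after it, contribute at most $C\delta$ each, by the bound $G\le(4\pi t)^{-1/2}$.

In the rest of the run, the point at stretched distance $x$ behind the position \eqref{exit} was passed between $e^{-Z\delta}x$ and $e^\delta x$ time units earlier. Its total contribution is therefore at most $(1+C\delta)E(e^{-2\delta}t)$, where
\[
E(t)=\int_0^\infty G^0(x,t+x)\,dx=\tfrac12+\int_0^\infty G^0(x,t)e^{-x}dx.
\]
The identity holds because both sides are the value at $0$ of the heat evolution of $\min(1,e^{-x})$. The function $E$ decreases strictly from $1$. Hence $\theta\le E(t_1/2)+C\delta<1-\delta<\theta_0$.
\end{proof}

\subsection{The limit of the return map}

We now put the stages together. Write $\ell_j=\ell_{\tau_j}$.

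\begin{theorem}\label{limit}
Let points $\tau_j$ and bumps $B_j$ be as in a design, and let $\Lambda_1,\dots,\Lambda_n>0$. Define
\begin{equation}\label{chain}
\beta_0=0,\qquad\beta_j=\Lambda_je^{-i\ell_jz}K_j(e^{i\ell_jz}\beta_{j-1}).
\end{equation}
Suppose that $\omega|\beta_n|\le c(\tau_e)/2$ for $a\in[0,1]$ and $z$ in a ball of $\Co$. Then the design can be completed, and $z_0\in\Co$ chosen, so that for large $N$ the kinetics \eqref{kin} has a return map which, in the coordinate $u=u_\flat+\eps(z_0+z)$, is defined on this ball and converges to
\begin{equation}\label{limitmap}
z\mapsto Rz+b\,\bigl(L_*z+\Psi(\beta_n)\bigr)
\end{equation}
in every $C^r$, jointly in $(z,a)$.
\end{theorem}

\begin{proof}
First take any design satisfying the hypothesis of Proposition \ref{res}, and data $u_\flat+\eps z$. Let the extinction end at the position $D_N=D+\eps Y$ and the time $t_N$. Let $t(x')$ be the time at which the interface passes $x'$. As long as the speed remains $1$, the profile at time $t_N+t$ is
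\[
\psi(x)-S(t)\psi(x)+U(x+D_N+t,t_N+t)+\int_0^{D_N}G(x+D_N+t-x',t+t_N-t(x'))\,dx'.
\]
For $\eps=0$ this is the periodic regime of Section \ref{cycle}.

Parametrize ignition and extinction by $\theta$, the motion at top speed linearly, and the resonant stage by an affine function of $\ph$ ranging over a fixed interval. By Propositions \ref{ign}--\ref{ext}, on each piece $x'$ and $t(x')/\eps$ are tame in $L^\infty$, and the density of $dx'$ is tame in $L^1$. Also $Y$ is tame, and $t(x')/\eps$ converges to a function determined by the reference motion. So for $\delta^2\le t\le P$ the deviation from the periodic regime, divided by $\eps$, is tame in $(t,z,a)$. It equals
\[
S(t)\bigl[R_1z+Y(u_*'+\delta_0)\bigr](\cdot+D)+o(1)
\]
plus a term independent of $z$, $a$ and the design.

By Lemma \ref{periodic}(ii), the speed does remain $1$ until $\theta$ crosses $\theta_0$, transversally, at $t=P-1+O(\eps)$. The return map is therefore tame and has the form
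\[
z\mapsto Rz+bY+z_*+o(1),\qquad Y=L_*z+\Psi(\beta)+y_*+\mu_e/u_*'(D)+o(1),
\]
where $z_*\in\Co$ and $y_*\in\RR$ do not depend on the design.

Put $z_0=(1-R)^{-1}z_*$, and choose $\mu_e$ so that $L_*z_0+y_*+\mu_e/u_*'(D)=0$. Since $\Re\nu\ne0$, we can choose $m$ so that \eqref{ampl} multiplies $|A|$ by $\Lambda_j$ between $\tau_j$ and $\tau_{j+1}$, where $\tau_{n+1}=\tau_e$. Let $\chi_j$ be the angle through which \eqref{ampl} turns $A$ between $\tau_j$ and $\tau_e$. By \eqref{phases}, we can choose $\mu_j$ so that at the point $z_0+z$
\[
\omega(\ph_j-\ph_e)-\chi_j=\ell_jz\pmod{2\pi}.
\]
Then $e^{i(\omega\ph_e+\chi_j)}A(\tau_j-0)=\beta_{j-1}$ by induction on $j$, and $\beta=\beta_n$. In particular the hypothesis of Proposition \ref{res} holds. This gives \eqref{limitmap}, and tameness gives convergence in $C^r$.
\end{proof}

\section{Realization of recurrences}\label{rec}

In \eqref{chain} we use the imaginary part of the amplitude to hold a linear functional of $z$, and the real part to accumulate its powers.

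\begin{proposition}\label{poly}
Let $I_0<\dots<I_{l_*}$ be disjoint closed intervals in $(0,\tau_e)$. Let $L_{-1}=0$ and $L_l-L_{l-1}\in\mathcal V(I_l)$. Let $n_l\ge0$ be integers and $p_l(a)$ smooth functions. Given $r$ and a ball in $\Co$, there is a smooth family of admissible kinetics whose return map, in a coordinate $u=\mathrm{const}+\mathrm{const}\cdot z$, is arbitrarily close in $C^r$, on this ball and jointly in $a$, to
\[
z\mapsto Rz+b\Bigl(L_*z+\sum_lp_l(a)(L_lz)^{n_l}\Bigr).
\]
\end{proposition}

\begin{proof}
We use three parameters $1\gg\sigma_1\gg\sigma_2\gg\sigma_3>0$, and replace $z$ by $\sigma_3z$ in Theorem \ref{limit}. All error terms below are in $C^r$ on bounded sets.

Write $L_l-L_{l-1}=\sum_j\alpha_j\ell_j$, with $\tau_j\in I_l$ and $\sum_j\alpha_j=0$. At these points place bumps $\sigma_3^2\tilde B_j$ with $\dot K_{\tilde B_j}(0)=-\sigma_1\alpha_j$; this is possible by Lemma \ref{jets}. Take the factors $\Lambda$ equal to $\sigma_3^3$ before this group (if $l>0$), to $1$ within it, and to $\sigma_3^{-3}$ after it. Within the group the amplitude is $O(\sigma_3^2)$. So the group, with its two outer factors, maps $\beta$ to
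\[
\sigma_3^{-3}\Bigl(\sigma_3^3\beta-\sigma_3^2\sigma_1\sum_j\alpha_je^{-i\sigma_3\ell_jz}+O(\sigma_3^4)\Bigr)=\beta+i\sigma_1(L_l-L_{l-1})z+O(\sigma_3).
\]

Just to the right of $I_l$ place one more bump, $\sigma_2\sigma_1^{-n_l}p_l(a)B^l$, where $\Re\dot K_{B^l}(ix)=x^{n_l}+O(x^{n_l+1})$. Its phase $\sigma_3\ell_jz$ tends to zero with $\sigma_3$. In the limit $\sigma_3\to0$, the amplitude arriving at this bump is $i\sigma_1L_lz+O(\sigma_2)$. The amplitude $\beta^\sharp$ leaving the last bump therefore satisfies, in that limit,
\[
\sigma_2^{-1}\Re\beta^\sharp=\sum_lp_l(a)\,\sigma_1^{-n_l}\Re\dot K_{B^l}(i\sigma_1L_lz)+O(\sigma_2).
\]
The sum tends to $\sum p_l(a)(L_lz)^{n_l}$ as $\sigma_1\to0$.

Take the last factor to be $\sigma_3c(\tau_e)/\sigma_2$. For small parameters all the bumps are small, and the hypothesis of Theorem \ref{limit} holds. Since $\Psi(\beta)=\Re\beta/c(\tau_e)+O(|\beta|^2)$, we get
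\[
\sigma_3^{-1}\Psi(\beta_n)=\sigma_2^{-1}\Re\beta^\sharp+O(\sigma_3).
\]
It remains to choose $\sigma_1,\sigma_2,\sigma_3$ and $N$, in this order.
\end{proof}

Combining this with Proposition \ref{dense}, we can make the lengths of successive runs obey any recurrence, up to an affine change of scale and a small error.

\begin{theorem}\label{recurrence}
Let $\gamma,\eta,\varrho>0$ and $d,r\ge1$, and let $f_a(y)$ be smooth on $[0,1]\times\RR^d$. There exist a smooth family $g_a$ of admissible real-analytic kinetics with $g_a'>0$, a level $\theta_0$, an equivalent norm $|\cdot|_*$ on $\Co$, and continuous affine maps
\[
\mathcal J:\RR^d\times\Co\to\Sigma\ \text{ (onto)},\qquad\mathcal Y:\Sigma\to\RR^d,
\]
with the following property. On the image of $\{|y|<\varrho,\ |\tilde z|_*<1\}$ there are return maps $\Pi_a$, and $\Pi_a\circ\mathcal J=\mathcal J\circ\Phi_a$, where
\[
\bigl\|\Phi_a(y,\tilde z)-(f_a(y),y_1,\dots,y_{d-1};0)\bigr\|_{C^r}<\eta,\qquad\|\mathcal Y\mathcal J(y,\tilde z)-y\|_{C^r}<\eta.
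\]
The norms are computed with $|\cdot|_*$ and include derivatives in $a$.
\end{theorem}

\begin{proof}
By scaling we may use the value of $\gamma$ from Lemma \ref{periodic}. Polynomials are dense in $C^r$ and are spanned by powers of linear forms. So we may assume that
\[
f_a(y)=\sum_{l=1}^{l_*}p_l(a)\Bigl(\sum_{k=1}^dc_{lk}y_k\Bigr)^{n_l}.
\]
Put $c_{lk}=0$ for $k>d$, and $p_0=n_0=1$. Fix $\kappa<1$ much smaller than $\eta$, and then a large $P$ with $e^{-\gamma P}<\kappa$.

Let $\eta_1>0$. By Proposition \ref{dense}, we can choose $L_0,\dots,L_{l_*}$ successively as in Proposition \ref{poly}, and further bounded functionals $L'_1,\dots,L'_d$, so that the numbers
\[
(L_*+L_0)R^{k-1}b,\qquad L_lR^{k-1}b-c_{lk}\ \ (l\ge1),\qquad L'_jR^{k-1}b-\delta_{jk}
\]
are at most $\eta_1\kappa^k$ in absolute value for all $k\ge1$. Let $\mathbf L$ be the vector of the functionals $L_*+L_0$, $L_l$ ($l\ge1$) and $L'_j$, and define
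\[
|\tilde z|_*=\sup_{k\ge0}\kappa^{-k}\bigl(\eta_1^{-1/2}|\mathbf LR^k\tilde z|+\eta_1\|R^k\tilde z\|\bigr).
\]
This is an equivalent norm by Lemma \ref{record}. With $C$ independent of $\eta_1$,
\begin{equation}\label{adapted}
|R\tilde z|_*\le\kappa|\tilde z|_*,\qquad|\mathbf L\tilde z|\le\sqrt{\eta_1}\,|\tilde z|_*,\qquad|R^db|_*\le C\sqrt{\eta_1}.
\end{equation}

Proposition \ref{poly} provides return maps $z\mapsto Rz+bY_a(z)+\mathcal E_a(z)$, where $Y_a(z)=L_*z+\sum_{l\ge0}p_l(a)(L_lz)^{n_l}$, and $\mathcal E_a$ is arbitrarily small in $C^r$ on an arbitrarily large ball. Replace the kinetics by its convolution with a narrow Gaussian. It becomes real analytic with positive derivative, and $\mathcal E_a$ stays small by Lemma \ref{smooth}.

In the coordinate $z$, set $\mathcal J(y,\tilde z)=\sum_{k\le d}y_kR^{k-1}b+\tilde z$ and $\mathcal Y=(L'_1,\dots,L'_d)$. With $z=\mathcal J(y,\tilde z)$, put
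\[
\Phi_a(y,\tilde z)=\bigl(Y_a(z),y_1,\dots,y_{d-1};\ R\tilde z+y_dR^db+\mathcal E_a(z)\bigr).
\]
Then $\Pi_a\circ\mathcal J=\mathcal J\circ\Phi_a$. By \eqref{adapted} and the choice of the functionals, $Y_a(z)-f_a(y)$ and $\mathcal Yz-y$ are $O(\sqrt{\eta_1})$ in $C^r$. Apart from $\mathcal E_a$, the last component is $O(\kappa)+O(\sqrt{\eta_1})$. Choose $\eta_1$ small, and then $\mathcal E_a$ small in the resulting norm.
\end{proof}

\section{Dynamics on the attractor}\label{dyn}

We can now prove the main result.

\begin{theorem}\label{main}
Let $\gamma>0$, $\eta>0$ and $r\ge1$. Let $F_a$, $a\in[0,1]$, be a smooth family of diffeomorphisms of a closed manifold $M$. There exist a smooth family $g_a$ of admissible real-analytic kinetics with $g_a'>0$, return maps $\Pi_a$ of problem \eqref{he}--\eqref{jc}, an integer $n$, open sets $\mathcal N_a\subset\Sigma$, and $C^r$ embeddings $j_a:M\to\mathcal N_a$ such that:

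\textup{(i)} $\Pi_a^n$ maps $\mathcal N_a$ into itself, and is the first return of $\Pi_a$ to $\mathcal N_a$;

\textup{(ii)} $\Pi_a^n\circ j_a=j_a\circ\tilde F_a$, where the diffeomorphisms $\tilde F_a$ are $\eta$-close to $F_a$ in $C^r$, jointly in the point and the parameter;

\textup{(iii)} every orbit of $\Pi_a^n$ in $\mathcal N_a$ converges exponentially to an orbit in $j_a(M)$;

\textup{(iv)} $j_a(M)$ is contained in the attractor for the kinetics $g_a$.
\end{theorem}

\begin{proof}
We first encode $F_a$ as a recurrence. Embed $M$ in some $\RR^n$ so that its $l$th coordinate lies in $(3l-1,3l+1)$. Let $\Omega$ be a tubular neighborhood with the same property, and let $\pi:\Omega\to M$ be its retraction. Take $d=2n$, and read $y\in\RR^d$ as the last $2n$ terms of a sequence, the most recent first.

If the sequence lists the coordinates of successive points of $\Omega$, then $y_1$ reveals which coordinate comes next, and $y$ contains the last complete point $p$. Let $f_a(y)$ be that next coordinate of $F_a(\pi p)$. After shrinking $\Omega$, extend $f_a$ smoothly to $\RR^d$. Then $n$ steps of the recurrence take a pair $(p',p)$ of consecutive points to $(p,F_a(\pi p))$. Apply Theorem \ref{recurrence} with $r+1$ derivatives, a large $\varrho$, and a tolerance $\eta_1$.

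Parametrize a neighborhood of the relevant pairs by
\[
p=x+\sigma^2e,\qquad p'=F_a^{-1}(x)+\sigma e',\qquad x\in M,\quad e,e'\in\RR^n,\quad|e|,|e'|<1.
\]
This parametrization has a smooth right inverse, obtained by taking $x=\pi p$. Through it, $\Phi_a^n$ lifts to a map $\Xi_a=(\Xi^1_a,\Xi^2_a)$ on $M\times\mathbb B$, where $\mathbb B$ is the unit ball of the variables $\mathsf e=(e,e',\tilde z)$ in the maximum norm. For the exact recurrence the lift is
\[
(x,e,e',\tilde z)\mapsto\bigl(F_a(\pi p),\,0,\,(p-\pi p)/\sigma,\,0\bigr),
\]
which is $O(\sigma)$-close to $(F_a(x),0)$. Choosing $\sigma$ and then $\eta_1$ small, we make $\Xi_a$ as close as we like to $(F_a(x),0)$ in $C^{r+1}$, say $\eta_2$-close. The constants below depend only on $M$, the family $F_a$ and $r$.

We use the graph transform \cite{HPS}. Suppose that $\phi:[0,1]\times M\to\mathbb B$ has $C^{r+1}$ norm at most $1/2$. Then $x\mapsto\Xi^1_a(x,\phi_a(x))$ is $C\eta_2$-close to $F_a$, and so is a diffeomorphism. The image of the graph of $\phi$ is therefore the graph of a function $\phi^+$ of $C^{r+1}$ norm at most $C\eta_2$. Moreover, for every $(x,\mathsf e)$,
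\begin{equation}\label{contract}
\bigl|\Xi^2_a(x,\mathsf e)-\phi^+_a(\Xi^1_a(x,\mathsf e))\bigr|\le C\eta_2\,|\mathsf e-\phi_a(x)|.
\end{equation}
Thus $\phi\mapsto\phi^+$ is a contraction in the supremum norm. Its iterates converge, in $C^r$ by interpolation, to an invariant graph of $C^r$ norm at most $C\eta_2$. The induced maps $\tilde F_a$ are $C\eta_2$-close to $F_a$.

By \eqref{contract}, any orbit $(x_k,\mathsf e_k)$ approaches this graph at the rate $(C\eta_2)^k$. For small $\eta_2$ the points $\tilde F_a^{-k}x_k$ then converge, and the orbit converges exponentially to the orbit on the graph over their limit.

Let $\mathcal N_a$ be the image of $M\times\mathbb B$ in $\Sigma$. It is open because $\mathcal J$ is an open map. Let $j_a(x)$ be the image of the point of the graph over $x$. The map $\mathcal Y\circ j_a$ is $C^1$-close to the embedding $x\mapsto(F_a^{-1}x,x)$, so $j_a$ is an embedding. This proves (ii) and (iii).

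The first component of $\mathcal Y$ is near the $n$th coordinate interval on $\mathcal N_a$, and near the $l$th on $\Pi_a^l\mathcal N_a$ for $0<l<n$. This completes (i). Finally, every point of $j_a(M)$ lies on a trajectory that is bounded for all time, which gives (iv).
\end{proof}

\begin{corollary}
Fix any $\gamma>0$.

\textup{(i)} Every hyperbolic attractor of a smooth diffeomorphism of a closed manifold occurs, up to topological conjugacy, as an attractor of a return map of \eqref{he}--\eqref{jc}. It does so for a set of admissible kinetics which is open in $C^3$ and contains strictly increasing real-analytic functions. Its trajectories attract an open set of initial data. Examples are the Plykin and Smale--Williams attractors and the hyperbolic automorphisms of tori; for these, the semigroup on $\mathcal A$ has positive topological entropy and infinitely many periodic orbits.

\textup{(ii)} There are such attractors with any number of unstable directions. No fixed number of ordinary differential equations reproduces, up to topological equivalence, the attracting regimes for all monotone kinetics.

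\textup{(iii)} There are smooth one-parameter families of strictly monotone kinetics in which a stable pulsating front undergoes any prescribed finite number of successive period doublings.
\end{corollary}

\begin{proof}
For (i), apply Theorem \ref{main} with $r=1$ and use the structural stability of hyperbolic attractors \cite{KH}. The proof of that theorem needs only a $C^2$ estimate of the return map, which by Lemma \ref{smooth} survives $C^3$-small changes of $g$.

Trajectories through $j_a(M)$ cross $\Sigma$ transversally. Hence all nearby trajectories enter $\mathcal N_a$, and visits to $j_a(M)$ are separated by a fixed positive time. The motion on the union of these trajectories is therefore a finite-to-one factor of a suspension of $\tilde F_a$. Such a factor has the same entropy as the suspension \cite{Bo}.

For (ii), take hyperbolic automorphisms of tori of large dimension; a torus does not embed in a manifold of smaller dimension. For (iii), take a family of diffeomorphisms with the required sequence of nondegenerate period doublings. Finitely many such bifurcations persist under $C^4$-small perturbations of the family.
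\end{proof}

Thus monotonicity and boundedness of the kinetics, which suffice to make the attractor finite-dimensional \cite{FR2}, exclude no persistent behavior of finite-dimensional diffeomorphisms. The low dimensions found in \cite{FKRT,FR1} must reflect the particular rate laws used there. The kinetics constructed here are very steep and finely structured, and a proof of chaos for the Arrhenius law remains an open problem.

\end{document}
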